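# On the Shape and the Symmetries of Equivariant Minimizers for the Classical $n$-body Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the symmetric action minimizers of the spatial Newtonian $n$-body problem when all the masses are small. For a fixed finite symmetry group satisfying simple conditions, the mass distribution of every minimizer stays close, at all times, to a uniquely determined solution of a convex problem. That problem gives the minimal action up to an error of optimal order. We solve it for every coercive symmetry class which allows arbitrary masses: the bodies fill a homogeneous ball, a homogeneous spheroid, or a pulsating Dirichlet ellipsoid. The limit has more symmetries than were imposed, but with distinct masses the minimizers themselves have none. Finally, every spherical mass distribution with nonincreasing density and finite first moment is approximated, for all time, by collisionless periodic orbits of equal masses.

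*MSC Subj. Class*: Primary 70F10; Secondary 70G75, 37C80, 85A05.

## 1 Introduction

Many periodic orbits of the $n$-body problem have been found by minimizing the action

$$\mathcal A(x)=\int_0^T\Big[\sum_i \tfrac12 m_i|\dot x_i|^2+\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}\Big]dt \tag{1.1}$$

among loops with a prescribed symmetry [9, 10, 22]. Building on an idea of Marchal [19], Ferrario and Terracini [13] gave general conditions on the symmetry group under which minimizers exist and have no collisions. These existence proofs say little about the orbit that they produce. Chenciner [8, §5] singled out two global questions: whether minimizers are unique, and whether they have symmetries beyond the imposed ones. Answers are known in special cases, such as the choreography constraint alone [2] and, very recently, the figure eight [1]. For the generalized Hip-Hops, which minimize under the condition $x(t+T/2)=-x(t)$ in $\mathbb R^3$, it is known that they are collisionless and, for $n\ge4$, not planar [8].

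This paper takes up both questions for many bodies in $\mathbb R^3$. We normalize the total mass to $1$ and put

$$\varepsilon=\sum_i m_i^{5/3},\qquad \mu_t=\sum_i m_i\,\delta_{x_i(t)}. \tag{1.2}$$

Thus $\varepsilon\le(\max m_i)^{2/3}$, and $\varepsilon=n^{-2/3}$ for equal masses. No assumption is made on the ratios of the masses.

The first result, theorem 7.1, concerns a fixed finite group subject to the conditions of definition 3.1. *The minimal action differs by $O(\varepsilon)$ from the minimum of a convex functional. The mass distribution $\mu_t$ of every minimizer is close, uniformly in time, to a distribution $\nu_t$ which is unique and has all the symmetries of the constraints.*

The main result, theorem 7.2, identifies $\nu_t$ for all the groups which do not permute the bodies. These are the groups available for arbitrary masses. *In every such coercive class the bodies fill a homogeneous ellipsoid.* It is a ball for the generalized Hip-Hops, and an explicit oblate spheroid for the other cyclic groups. For dihedral groups it moves according to Dirichlet's equations. Except for the ball, we also identify the limit distribution of the individual trajectories.

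This has a consequence at finite $n$, theorem 7.3: *if the masses are distinct and $\varepsilon$ is small, a minimizer in one of these classes has no symmetry other than the imposed ones*, unless the class forces a collision. In particular these generalized Hip-Hops are not reversible, unlike the Hip-Hop of [10].

Groups which permute the bodies give other limits. We prove in theorem 8.4 that *every spherical distribution with nonincreasing density and finite first moment is approximated for all time by collisionless periodic solutions with $n$ equal masses, for every large $n$.* This may be compared with the mean-field limit for random initial data [15], which holds on bounded time intervals.

Several ingredients come from earlier work.

- The convexity of the action of a self-gravitating continuum was used by Loeper [18] for prescribed initial and final densities; see also [6]. Measures on paths go back to Brenier [5].
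- Spreading a point mass over a sphere is Onsager's device [21]. It is also the variation used by Marchal, and we give it an equivariant form.
- For central configurations, the uniform ball and the energy bound of Lieb and Narnhofer [17] are discussed in [3].
- Potentials of ellipsoids certify minimality for static nonlocal energies in [20].
- The limiting motions belong to classical families [7, 11, 14].

A different limit of equivariant minimizers, with one dominant mass, is studied in [12].

Our results do not decide whether the minimizer is unique for a given $n$. Moreover, the group is kept fixed as $n$ grows, so simple choreographies are not covered.

The sections are the following.

1. Introduction.
2. Preliminaries.
3. Symmetry constraints.
4. The limit problem.
5. Averaging estimates.
6. Homogeneous ellipsoids.
7. The main theorems.
8. Examples.

## 2 Preliminaries

Let $V=\mathbb R^3$ and $\mathbb T=\mathbb R/T\mathbb Z$. We write $d_1$ for the Kantorovich distance between probability measures, and

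$$D(\mu,\nu)=\iint\frac{d\mu(y)\,d\nu(y')}{|y-y'|},\qquad D(\nu)=D(\nu,\nu).$$

On positive measures $D(\nu)$ is weakly lower semicontinuous. On differences of finite positive measures of finite energy, $D$ is a scalar product [16, Ch. I], and

$$\Big|\int f\,d\nu\Big|^2\le\frac1{4\pi}\|\nabla f\|_{L^2}^2\,D(\nu)\qquad(f\in C_c^\infty(V)). \tag{2.1}$$

Let $s_r$ be the uniform probability measure on the sphere of radius $r$. If $a\in V$ and $\Pi$ is the orthogonal projection onto a plane, then

$$\int\frac{ds_r(y)}{|a+y|}=\frac1{\max(|a|,r)},\qquad \int\frac{ds_r(y)}{|\Pi(a+y)|}\le\frac{\pi}{2r}. \tag{2.2}$$

The first formula is Newton's theorem. The second is the bound for the potential of the equilibrium measure of a disc; see [8, §2].

For a positive semidefinite $3\times3$ matrix $B$ put

$$W(B)=\int_0^\infty\frac{ds}{\sqrt{\det(B+s)}},\qquad A(B)=\frac32\int_0^\infty\frac{(B+s)^{-1}\,ds}{\sqrt{\det(B+s)}}. \tag{2.3}$$

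If $B$ is singular, we regard $A(B)$ as a quadratic form with values in $[0,\infty]$; in that case $\operatorname{tr}A(B)=\infty$. We have $W(\lambda B)=\lambda^{-1/2}W(B)$. For invertible $B$, differentiation in $\lambda$ gives

$$\operatorname{tr}\big(A(B)B\big)=\tfrac32W(B). \tag{2.4}$$

The uniform probability measure $\nu$ on the ellipsoid $E=\{y\cdot B^{-1}y\le1\}$ has the potential [7, Ch. 3]

$$\Phi(y)=\frac34\int_0^\infty\big(1-y\cdot(B+s)^{-1}y\big)_+\frac{ds}{\sqrt{\det(B+s)}}.$$

Therefore

$$\Phi(y)\ge\tfrac34W(B)-\tfrac12\,y\cdot A(B)y\quad\text{on }V,\text{ with equality on }E, \tag{2.5}$$

and $\frac12D(\nu)=\frac3{10}W(B)$.

## 3 Symmetry constraints

We use the setting of [13]. A finite group $G$ acts on $\mathbb T$ through $\tau\colon G\to O(2)$, on $V$ through $\rho\colon G\to O(3)$, and on the indices by permutations which preserve the masses. It acts on loops in $V$ by $(g\gamma)(t)=g\gamma(g^{-1}t)$. For a subgroup $H$, let $\Lambda_H\subset H^1(\mathbb T,V)$ be the space of loops fixed by $H$.

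A loop $x=(x_1,\dots,x_n)$ is *equivariant* if $x_{gi}=gx_i$ for all $g$ and $i$. Then $x_i\in\Lambda_{G_i}$, where $G_i$ is the isotropy group of $i$. A *minimizer* is a global minimizer of 1.1 among equivariant loops. We need not fix the center of mass, since subtracting it preserves equivariance and does not increase the action.

**3.1 Definition.** Put $K=\ker\tau$, and assume throughout that $\dim V^\kappa\le1$ for every $\kappa\in K\smallsetminus\{1\}$. A subgroup $H$ is *admissible* if $V^H=0$ and $H\cap K=1$. We consider only actions on the indices for which every $G_i$ is admissible. The *weights* of such an action are
$$w_H=\sum_{i:\,G_i=H}m_i.$$

The conditions involving $K$ are empty if $\tau$ is injective. When the indices form at least two orbits, the condition that $V^{G_i}=0$ for all $i$ is equivalent to the coercivity criterion of [13, 4.1].

If $H$ is admissible, the mean of a loop in $\Lambda_H$ lies in $V^H=0$. Hence $\|\gamma\|_\infty\le C\|\dot\gamma\|_{L^2}$ on $\Lambda_H$, and the sublevels of the kinetic integral are compact in $C^0(\mathbb T,V)$. Here and below $C$ denotes constants depending only on $G,\tau,\rho$ and $T$.

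We shall use the following case of [13, 10.9 and 10.10]. *Let $K=1$. Minimizers are collisionless if $G$ acts on $\mathbb T$ by translations. They are also collisionless if $G$ fixes all the indices and $V^h\ne0$ for each time reflection $h\in G$.*

Divide $\mathbb T$ into $|\tau(G)|$ equal arcs, permuted simply transitively by $\tau(G)$. If there are time reflections, the endpoints are their fixed points. Let $\varphi(t)$ be the distance from $t$ to the set of endpoints, raised to the power $3/4$. Then $\varphi$ is $G$-invariant and

$$\int_{\mathbb T}\Big(\dot\varphi^2+\frac1\varphi\Big)dt<\infty. \tag{3.2}$$

**3.3 Definition.** An admissible $H$ acts freely on the set of arcs. Choose an arc $\mathbb I$ in each $H$-orbit, and independent random unit vectors $u_{\mathbb I}$ with law $s_1$. The *random variation of type $H$* is the loop $\zeta\in\Lambda_H$ given by
$$\zeta(t)=\varphi(t)\,h\,u_{\mathbb I}\qquad(t\in h\mathbb I,\ h\in H).$$

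The vector $\zeta(t)$ has law $s_{\varphi(t)}$. Its values on arcs of different $H$-orbits are independent. Moreover $\dot\zeta(t)$ has mean zero and length $|\dot\varphi(t)|$.

## 4 The limit problem

Let $w=(w_H)$ be nonnegative weights on the admissible subgroups, with sum $1$ and invariant under conjugation.

**4.1 Definition.** A *plan* is a family $P=(P_H)$, where $P_H$ is a positive Borel measure of mass $w_H$ on $\Lambda_H$. Its *mass distribution* $\nu_t$ is the image of $\sum_HP_H$ under $\gamma\mapsto\gamma(t)$. Its action is
$$\mathcal E(P)=\sum_H\int\!\!\int_{\mathbb T}\tfrac12|\dot\gamma|^2\,dt\,dP_H(\gamma)+\frac12\int_{\mathbb T}D(\nu_t)\,dt.$$
Let $e(w)$ be the infimum of $\mathcal E$. A plan attaining it is *optimal*.

**4.2 Proposition.** *Optimal plans exist, and $e(w)\le C$. The function $e$ is upper semicontinuous. All optimal plans have the same mass distribution $\nu^w_t$, and any plan $P'$ of finite action satisfies*

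$$\frac14\int_{\mathbb T}D(\nu'_t-\nu^w_t)\,dt\le\mathcal E(P')-e(w). \tag{4.3}$$

*If $(s,g)\in O(2)\times O(3)$ permutes the weighted spaces $(\Lambda_H,w_H)$, then $\nu^w_{st}=g_\#\nu^w_t$.*

*Proof.* Let $Z_H$ be the law of the random variation of type $H$. The plan $(w_HZ_H)$ has mass distribution $s_{\varphi(t)}$, so its action is at most $C$ by 2.2 and 3.2. Plans of bounded action are tight on $C^0(\mathbb T,V)$, and $\mathcal E$ is lower semicontinuous by Fatou's lemma. Thus an optimal plan $P$ exists.

For weights $w'$, multiply each nonzero $P_H$ by $\min(1,w_H'/w_H)$ and add $(w_H'-w_H)_+Z_H$. The action of the resulting plan tends to $e(w)$ as $w'\to w$. This proves upper semicontinuity.

The parallelogram identity gives
$$\mathcal E(P)+\mathcal E(P')-2\,\mathcal E\big(\tfrac12(P+P')\big)=\frac14\int_{\mathbb T}D(\nu'_t-\nu_t)\,dt,$$
and 4.3 follows. Two optimal plans therefore have the same distribution at almost every time, hence at every time by continuity. The last assertion follows because $(s,g)$ maps optimal plans to optimal plans. ∎

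In particular $\nu^w_t$ is always invariant under $y\mapsto-y$. If $G$ acts on $\mathbb T$ by translations, then $\nu^w_t$ does not depend on $t$.

**4.4 Lemma.** *Let $P$ be a plan of finite action, let $\Phi_t$ be the potential of $\nu_t$, and put*
$$\mathcal L(\gamma)=\int_{\mathbb T}\big(\tfrac12|\dot\gamma|^2+\Phi_t(\gamma(t))\big)\,dt.$$
*Suppose that each $P_H$ is carried by the minimizers of $\mathcal L$ in $\Lambda_H$. Then $P$ is optimal, and every optimal plan is carried by these minimizers.*

*Proof.* For any plan $P'$ of finite action,
$$\mathcal E(P')-\mathcal E(P)=\sum_H\int\mathcal L\,d(P'_H-P_H)+\frac12\int_{\mathbb T}D(\nu_t'-\nu_t)\,dt.$$
All the terms on the right are nonnegative. ∎

## 5 Averaging estimates

We now compare the $n$-body action with $\mathcal E$ in both directions. Put $\eta_i=m_i^{1/3}$, so that

$$\sum_im_i\eta_i^2=\sum_i\frac{m_i^2}{\eta_i}=\varepsilon,\qquad \sum_im_i\eta_i\le\varepsilon^{1/2}. \tag{5.1}$$

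The inequality is Cauchy–Schwarz.

Given an equivariant loop $x$, let $\zeta_i$ be a random variation of type $G_i$. Define the plan $P^x$ by letting $P^x_H$ be the sum, over the indices with $G_i=H$, of $m_i$ times the law of $x_i+\eta_i\zeta_i$.

**5.2 Proposition.** *For every equivariant loop, $\mathcal E(P^x)\le\mathcal A(x)+C\varepsilon$.*

*Proof.* Since $\dot\zeta_i$ has mean zero, the kinetic integral increases by $\frac\varepsilon2\int\dot\varphi^2$. At time $t$, the $i$-th mass is spread over a sphere of radius $\eta_i\varphi(t)$. By 2.2 the mutual energy of two such spheres is at most $m_im_j/|x_i-x_j|$. The self-energies add up to $\varepsilon/(2\varphi(t))$. Now apply 3.2. ∎

**5.3 Proposition.** *There is an equivariant loop with $\mathcal A(x)\le e(w)+C\varepsilon$.*

*Proof.* By convexity we may average an optimal plan over $G$. We thus obtain an optimal $P$ with $g_\#P_H=P_{gHg^{-1}}$.

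In each orbit of indices choose one index $i$, and put $H=G_i$. Let $\gamma$ be a random loop with law $P_H/w_H$, and let $\zeta$ be a random variation of type $H$. Make all these choices independently, and set
$$x_{gi}=g(\gamma+\eta_i\zeta).$$
This is a random equivariant loop. We estimate its expected action.

Each $x_j$ has the form $\gamma_j+\eta_j\zeta_j$. Here $\gamma_j$ has law $P_{G_j}/w_{G_j}$, and $\zeta_j(t)$ is independent of $\gamma_j$ with law $s_{\varphi(t)}$. So the expected kinetic integral is that of $P$ plus $\frac\varepsilon2\int\dot\varphi^2$.

Let $\nu^j_t$ be the law of $\gamma_j(t)$, so that $\sum_jm_j\nu_t^j=\nu^w_t$. If $j$ and $k$ lie in different orbits, independence and 2.2 give
$$\mathbb E\,|x_j(t)-x_k(t)|^{-1}\le D(\nu^j_t,\nu^k_t).$$
These pairs contribute at most $\frac12\int D(\nu_t^w)\,dt$.

For pairs in one orbit it suffices, by equivariance, to consider $i$ and $gi$ with $g\notin H$. Fix $\gamma$ and a time $t$ interior to an arc. Recall that $x_{gi}(t)=g\,x_i(g^{-1}t)$. There are two cases.

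- The arcs containing $t$ and $g^{-1}t$ lie in different $H$-orbits. Then $\zeta(t)$ is independent of $\zeta(g^{-1}t)$, and the first formula of 2.2 applies.
- They lie in the same $H$-orbit. Then $\tau(g^{-1})=\tau(h)$ for some $h\in H$. Hence $\kappa=gh$ belongs to $K\smallsetminus\{1\}$ and $x_{gi}(t)=\kappa x_i(t)$. Since $1-\rho(\kappa)$ has rank at least two, $|y-\kappa y|\ge C^{-1}|\Pi y|$ for the projection $\Pi$ onto a suitable plane. The second formula of 2.2 applies.

In both cases $\mathbb E\,|x_i(t)-x_{gi}(t)|^{-1}\le C/(\eta_i\varphi(t))$. An orbit has at most $|G|$ elements, so by 3.2 and 5.1 these pairs contribute at most $C\varepsilon$. Thus $\mathbb E\,\mathcal A(x)\le e(w)+C\varepsilon$. ∎

## 6 Homogeneous ellipsoids

In this section $G$ fixes all the indices, so that $w_G=1$. Admissibility means that $V^G=0$ and that $\tau$ is injective. Hence $G$ is cyclic or dihedral. We rescale time so that the arcs have length $1$.

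Suppose first that $G$ is generated by an element $c$ which translates time by $1$. Since $\rho(c)$ does not have the eigenvalue $1$, there are coordinates $(z,u)\in\mathbb C\times\mathbb R$ in which the constraint reads

$$z(t+1)=e^{i\theta}z(t),\qquad u(t+1)=-u(t),\qquad 0<\theta\le\pi. \tag{6.1}$$

**6.2 Proposition.** *For the constraint 6.1, $\nu_t^w$ is the uniform measure on the spheroid with semiaxes $a,a,b$ determined by*
$$A\big(\operatorname{diag}(a^2,a^2,b^2)\big)=\operatorname{diag}(\theta^2,\theta^2,\pi^2).$$
*For $\theta=\pi$ this is the ball of radius $\pi^{-2/3}$. If $\omega$ is uniformly distributed on the unit sphere of $\mathbb R^5$, the law of*
$$\gamma(t)=\big(a(\omega_1+i\omega_2)e^{i\theta t},\ b(\omega_3\cos\pi t+\omega_4\sin\pi t)\big)$$
*is an optimal plan. It is the only one when $\theta<\pi$. For every $\theta$, optimal plans are carried by loops having only the frequencies $\pm\theta,\pm\pi$.*

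*Proof.* As $b/a$ decreases from $1$ to $0$, the ratio $A_{11}/A_{33}$ passes continuously from $1$ to $0$. Also, $A$ is homogeneous of degree $-3$ in $(a,b)$. So the required semiaxes exist.

The projection of $\omega$ onto any three-dimensional subspace is uniformly distributed in the unit ball. Hence $\gamma(t)$ is uniformly distributed in the spheroid at every time. By 2.5, every loop $(z,u)\in\Lambda_G$ satisfies
$$\mathcal L(z,u)\ge\tfrac34TW+\frac12\int_{\mathbb T}\big(|\dot z|^2-\theta^2|z|^2+\dot u^2-\pi^2u^2\big)\,dt,$$
where $W$ is evaluated on the spheroid.

The frequencies of $z$ lie in $\theta+2\pi\mathbb Z$, and those of $u$ in $\pi+2\pi\mathbb Z$. So the integral is nonnegative, and it vanishes exactly when only the frequencies of least modulus occur. Our loops $\gamma$ stay in the spheroid and have only these frequencies. They therefore minimize $\mathcal L$, and lemma 4.4 applies. The uniqueness of $\nu^w$ implies that of $(a,b)$.

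Let $\theta<\pi$. An optimal plan is carried by loops $(z_0e^{i\theta t},\,u_1\cos\pi t+u_2\sin\pi t)$. As the spheroid is invariant under rotation, the law of $(z_0,\,u_1\cos\pi t+u_2\sin\pi t)$ is known for every $t$. This determines the characteristic function of $(z_0,u_1,u_2)$. ∎

Suppose now that $G$ is generated by the time reflections $h_0,h_1$ about $0$ and $1$. Put $V_j=V^{h_j}$, so that $V_0\cap V_1=0$. Restriction to $[0,1]$ identifies $\Lambda_G$ with the Hilbert space

$$\mathcal K=\{\gamma\in H^1([0,1],V):\gamma(0)\in V_0,\ \gamma(1)\in V_1\},\qquad\|\gamma\|^2=\int_0^1|\dot\gamma|^2\,dt. \tag{6.3}$$

**6.4 Proposition.** *There is a path $X(t)$ of $3\times3$ matrices, with columns in $\mathcal K$, which for $0<t<1$ is invertible and solves Dirichlet's equation*

$$\ddot X=-A(XX^{\mathsf T})\,X, \tag{6.5}$$

*and has the following property. The only optimal plan is the law of $\gamma(t)=X(t)y$, with $y$ uniformly distributed in the unit ball.*

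*Proof.* We first minimize over matrices with arbitrarily many columns, and then show that exactly three are needed.

*Step 1: the relaxed problem.* For a positive trace-class operator $\Gamma=\sum_k\gamma_k\otimes\gamma_k$ on $\mathcal K$, put
$$B_\Gamma(t)=\sum_k\gamma_k(t)\gamma_k(t)^{\mathsf T},\qquad J(\Gamma)=\operatorname{tr}\Gamma+3\int_0^1W(B_\Gamma(t))\,dt.$$
The entries of $B_\Gamma(t)$ are pairings of $\Gamma$ with operators of finite rank, so they are weak-$*$ continuous. By Fatou's lemma $J$ is weak-$*$ sequentially lower semicontinuous, and its sublevels are bounded in trace norm. It is finite when the $\gamma_k$ are $\varphi$ times the three coordinate vectors. Hence $J$ has a minimizer $\Gamma$. Write $B(t)=B_\Gamma(t)$ and $A(t)=A(B(t))$.

*Step 2: the optimality conditions.* Compare $\Gamma$ with $\Gamma+\lambda\gamma\otimes\gamma$, using
$$\det(B+s+\lambda\gamma\gamma^{\mathsf T})=\det(B+s)\,\big(1+\lambda\,\gamma\cdot(B+s)^{-1}\gamma\big).$$
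For $p\ge0$, the quotient $\lambda^{-1}\big(1-(1+\lambda p)^{-1/2}\big)$ increases to $p/2$ as $\lambda\downarrow0$. Monotone convergence gives

$$Q(\gamma):=\int_0^1\big(|\dot\gamma|^2-\gamma\cdot A(t)\gamma\big)\,dt\ge0\qquad(\gamma\in\mathcal K). \tag{6.6}$$

Thus $Q$ is a bounded nonnegative quadratic form. Testing with $\varphi$ times the coordinate vectors shows that $A\in L^1_{\rm loc}(0,1)$. In particular $B(t)$ is invertible for almost every $t$.

Comparing $\Gamma$ with $\lambda\Gamma$ gives $\operatorname{tr}\Gamma=\frac32\int_0^1W(B)\,dt$. By 2.4 this says that $\sum_kQ(\gamma_k)=0$. So every $\gamma_k$ belongs to the null space $N$ of $Q$.

*Step 3: the dimension of $N$.* Elements of $N$ solve $\ddot\gamma=-A(t)\gamma$ on $(0,1)$. Suppose that $\gamma\in N$ vanishes at an interior time $t_0$. Its restrictions to $[0,t_0]$ and $[t_0,1]$, extended by zero, belong to $\mathcal K$. Their values of $Q$ are nonnegative and add up to zero, so both lie in $N$. Each solves the linear equation and vanishes on an interval, so both are zero.

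Evaluation at any interior time is therefore injective on $N$. Since $B(t)$ is invertible at some time, $\dim N=3$ and $\Gamma$ has rank $3$. Write $\Gamma=\sum_{k=1}^3\gamma_k\otimes\gamma_k$, and let $X$ have the columns $\gamma_k$. These form a basis of $N$. Hence $X(t)$ is invertible on all of $(0,1)$, we have $B=XX^{\mathsf T}$, and 6.5 holds.

*Step 4: optimality of the plan.* The law of $Xy$ has action $TJ(\Gamma)/10<\infty$. Its mass distribution is uniform on the ellipsoid with matrix $B(t)$. By 2.5 and 6.6,
$$\frac1T\mathcal L(\gamma)\ge\frac34\int_0^1W(B)\,dt+\frac12Q(\gamma)\ge\frac34\int_0^1W(B)\,dt,$$
with equality for $\gamma=Xy$ and $|y|\le1$. Lemma 4.4 shows that this plan is optimal, and that every optimal plan is carried by $N=\{Xy:y\in V\}$. The law of $y$ is then determined by $\nu^w_{1/2}$. ∎

## 7 The main theorems

For $f\in C_c^\infty(V)$ put $[f]=\|\nabla f\|_{L^\infty}+\|\nabla f\|_{L^2}$. The *empirical plan* of an equivariant loop has the components $\sum_{i:\,G_i=H}m_i\delta_{x_i}$.

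**7.1 Theorem.** *Fix $G,\tau,\rho$ and $T$. For every action on the indices as in definition 3.1, and all compatible masses, minimizers exist. Every minimizer $x$ has the following properties.*

1. $|\mathcal A(x)-e(w)|\le C\varepsilon$.
2. *The function $F(t)=\int f\,d(\mu_t-\nu^w_t)$ satisfies*
$$\|F\|_{L^2(\mathbb T)}\le C\varepsilon^{1/2}[f],\qquad\sup_t|F(t)|\le C\varepsilon^{1/4}[f].$$

*Moreover, consider a sequence of minimizers with $\varepsilon\to0$ and with weights tending to $w$. Their empirical plans are weakly precompact on $C^0(\mathbb T,V)$, every limit is an optimal plan, and*
$$\sup_t\,d_1(\mu_t,\nu^w_t)\to0.$$

*Proof.* The action is coercive and weakly lower semicontinuous, and it is finite somewhere by 5.3. So minimizers exist. Propositions 5.2 and 5.3 give
$$e(w)\le\mathcal E(P^x)\le\mathcal A(x)+C\varepsilon\le e(w)+2C\varepsilon,$$
which proves the first assertion.

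Let $\nu'_t$ be the mass distribution of $P^x$. By 4.3 we have $\int D(\nu'_t-\nu_t^w)\,dt\le C\varepsilon$. By 5.1 we have $d_1(\nu_t',\mu_t)\le C\varepsilon^{1/2}$. Together with 2.1 this gives the $L^2$ bound. The kinetic integrals of $x$ and of an optimal plan are bounded by $C$, so $\|\dot F\|_{L^2}\le C[f]$. The uniform bound follows from
$$\sup F^2\le T^{-1}\|F\|_{L^2}^2+2\|F\|_{L^2}\|\dot F\|_{L^2}.$$

Along a sequence as in the statement, the plans $P^x$ have bounded action and are tight. Their limits are optimal, because $\mathcal E$ is lower semicontinuous and $e$ is upper semicontinuous. By 5.1 the empirical plans have the same limits.

The second moments of $\|\gamma\|_\infty$ are bounded. Weak convergence therefore implies convergence in the Kantorovich distance on $C^0(\mathbb T,V)$, and this distance dominates $\sup_td_1$. Since all optimal plans have the distribution $\nu_t^w$, the whole sequence $\mu_t$ converges. ∎

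**7.2 Theorem.** *Let $G$ act faithfully on $\mathbb T$ and trivially on the indices, with $V^G=0$. Normalize time as in section 6. Consider any sequence of minimizers, with arbitrary masses such that $\max m_i\to0$. Then $\mu_t$ converges, uniformly in time and with the bounds of 7.1, to the uniform measure on an ellipsoid $E(t)$ which is independent of the masses.*

1. *For the constraint 6.1, $E(t)$ is the fixed spheroid of proposition 6.2.*
2. *For the constraint 6.3, $E(t)$ is the image of the unit ball under the solution $X(t)$ of 6.5. It is nondegenerate for $0<t<1$. At the endpoints the limit measure is the image of the uniform measure under $X(0)$ or $X(1)$, and is carried by $V_0$ or $V_1$.*

*Except in the case $\theta=\pi$ of 6.1, the empirical plans converge as well, to the plan described in 6.2 or 6.4.*

*Proof.* Combine theorem 7.1 with propositions 6.2 and 6.4. ∎

The limit has more symmetries than $G$. We now show that the minimizers do not inherit them.

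**7.3 Theorem.** *Let $G$ be as in 7.2, and in the dihedral case assume $V_0\neq0$ and $V_1\ne0$. There is $\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every minimizer has the following property. If $(s,g)\in O(2)\times O(3)$ and*
$$x_i(st)=g\,x_i(t)\qquad\text{for all }i\text{ and }t,$$
*then $(s,g)\in(\tau,\rho)(G)$. In particular, if the masses are distinct, the minimizer is a collisionless periodic solution whose full symmetry group is exactly $G$.*

*Proof.* Suppose that a sequence of minimizers with $\varepsilon\to0$ has additional symmetries $(s,g)$.

Call a time *flat* if all the bodies then lie in a plane through the origin. Symmetries map flat times to flat times. By 7.2, far enough along the sequence there is no flat time in the cyclic case, and none in $[\frac14,\frac34]+\mathbb Z$ in the dihedral case.

If $s\in\tau(G)$, composition with an element of $G$ gives a symmetry $(1,g')$ with $g'\ne1$. Then every time is flat, which is impossible. So $s\notin\tau(G)$.

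*Cyclic case.* Suppose that $s$ is a reflection. Composing with $c$ if necessary, we may assume $g\ne1$. The center of the reflection is then flat, a contradiction.

Hence $s$ is a translation. Composing with a power of $c$, we may assume that it translates by $\sigma\in(0,1)$. Choose a unit vector $v$ with $gv=\pm v$. Then
$$v\cdot x_i(t+\sigma)=\pm\,v\cdot x_i(t).$$
Neither $e^{i\theta\sigma}$ nor $e^{i\pi\sigma}$ equals $\pm1$. So the Fourier coefficients of every $v\cdot x_i$ vanish at the frequencies $\pm\theta,\pm\pi$.

Pass to a subsequence along which the vectors $v$ and the empirical plans converge. The same coefficients of $v\cdot\gamma$ vanish almost everywhere for the limit plan. By 6.2 its loops have no other frequencies. Thus $v\cdot\gamma\equiv0$, which is impossible for a solid spheroid.

*Dihedral case.* Composing with $h_0$ if necessary, we may assume that $s$ is the reflection about a time $t_0\notin\mathbb Z$. Its product with $h_0$ translates time by $2t_0$. The time $0$ is flat, since $V_1\neq0$ forces $V_0\ne V$. Hence all multiples of $2t_0$ are flat.

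Every nonzero element of $\mathbb R/\mathbb Z$ has a multiple in $[\frac14,\frac34]$, so $2t_0\in\mathbb Z$. Then $t_0\in\frac12+\mathbb Z$ is not flat, which forces $g=1$. The configurations at the consecutive integer times $t_0\pm\frac12$ therefore coincide. The fixed spaces at these two times meet only at the origin, so there is a total collision. This contradicts the result of [13] recalled in section 3.

Finally, a symmetry can exchange only equal masses, which gives the last assertion. ∎

**7.4 Remark.** The order of the error in 7.1(1) cannot be improved. Take equal masses and the constraint 6.3. Divide the unit ball into $n$ sets of equal volume, a fixed fraction of which are cubes. Choose $y_i$ uniformly in the $i$-th set, independently, and put $x_i=Xy_i$.

The expected action is $e(w)$ minus the time integrals of the self-energies of the $n$ images. The image of a cube has mass $1/n$ and diameter $O(n^{-1/3})$. Hence $\min\mathcal A\le e(w)-C^{-1}n^{-2/3}$ for large $n$.

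## 8 Examples

**8.1 Generalized Hip-Hops.** Impose $x(t+\pi)=-x(t)$ with $T=2\pi$. For arbitrary masses,
$$\min\mathcal A=\frac{9\pi}5+O(\varepsilon),$$
and the bodies fill the unit ball uniformly at all times. In particular, the Hip-Hops formed by two regular polygons [22] are not minimizers in this class when $n$ is large. By 7.3, for distinct small masses the minimizers are not reversible.

For the other constraints 6.1, evaluating 2.3 shows that the eccentricity $k$ of the limit spheroid is determined by
$$\frac{\theta^2}{\pi^2}=\frac{\arcsin k-k\sqrt{1-k^2}}{2\big(k/\sqrt{1-k^2}-\arcsin k\big)}.$$
In the limit, the horizontal projections rotate rigidly while each body oscillates harmonically in the vertical direction.

**8.2 Two lines.** Let $V_0$ and $V_1$ be distinct lines meeting at a rational multiple of $\pi$. The bodies are collinear at integer times, and the class contains collinear relative equilibria. Nevertheless, between these times the minimizers open into a three-dimensional ellipsoid.

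By 4.2 this ellipsoid is symmetric about the plane of the two lines. Its motion is also symmetric about $t=\frac12$, by a reflection exchanging the lines. For distinct small masses, no minimizer has either symmetry.

**8.3 Nested shells.** Fix $\Omega>0$, odd integers $1=j_1<\dots<j_p$, and positive weights $w_1,\dots,w_p$ with sum $1$. Put $\omega_a=\Omega/j_a$. Let $G$ be cyclic of order $2j_1\cdots j_p$. Its generator $c$ translates time by $\pi/\Omega$ and acts on $V$ as $-1$. The subgroup $H_a=\langle c^{j_a}\rangle$ is admissible and has index $j_a$. Give it the weight $w_a$. Its loops are those satisfying $\gamma(t+\pi/\omega_a)=-\gamma(t)$.

Put $M_0=0$ and $M_a=w_1+\dots+w_a$. Let $\tilde\nu$ have density $3\omega_a^2/4\pi$ on the shell
$$S_a=\{M_{a-1}\le\omega_a^2|y|^3\le M_a\}$$
for each $a$, and zero density elsewhere. *Then $\nu_t^w=\tilde\nu$.*

Indeed, let $M(r)$ be the mass of $\tilde\nu$ within radius $r$, and let $\Phi$ be its potential. The function $M(r)/r^3$ is nonincreasing and equals $\omega_a^2$ on $S_a$. The radial derivative of $\Phi+\frac12\omega_a^2r^2$ is $r(\omega_a^2-M(r)/r^3)$. So this function attains its minimum $c_a$ on $S_a$. Wirtinger's inequality gives, on $\Lambda_{H_a}$,
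$$\mathcal L(\gamma)\ge\int_{\mathbb T}\big(\tfrac12\omega_a^2|\gamma|^2+\Phi(\gamma)\big)\,dt\ge Tc_a.$$
Equality holds for centered circular motions of frequency $\omega_a$ in $S_a$. Choose such circles with uniformly random orientation, and with radii distributed according to $\tilde\nu$. The resulting plan has mass distribution $\tilde\nu$, and it is optimal by lemma 4.4.

**8.4 Theorem.** *Let $\nu$ be a probability measure on $\mathbb R^3$ with finite first moment and with a radial, nonincreasing density. For every $\delta>0$ there is $n_0$ with the following property. For each $n\ge n_0$, the problem of $n$ bodies of mass $1/n$ has a collisionless periodic solution such that*
$$d_1(\mu_t,\nu)<\delta\qquad\text{for all }t\in\mathbb R.$$

*Proof.* For $0<m<1$, let $r(m)$ be the radius of the centered ball of $\nu$-measure $m$. Then $r\in L^1(0,1)$. The function
$$\omega(m)=\big(m/r(m)^3\big)^{1/2}$$
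is continuous, positive and nonincreasing. A positive nonincreasing step function $\tilde\omega$ defines in turn a radial measure $\tilde\nu$, with radius function $\tilde r(m)=(m/\tilde\omega(m)^2)^{1/3}$. We have $d_1(\nu,\tilde\nu)\le\|r-\tilde r\|_{L^1}$.

Divide $(0,1)$ into equal intervals. Let $\tilde\omega$ equal the value of $\omega$ at the left endpoint of each interval, except on the first, where we use the right endpoint. Then $\tilde r\le\max(r,r(\frac12))$. As the division is refined, $\tilde r\to r$ in $L^1$ by dominated convergence.

Next take $\Omega$ large, and replace each value of $\tilde\omega$ by a nearest number $\Omega/j$ with $j$ odd. On a very short interval next to $0$, replace the value by $\Omega$ itself. We obtain a measure $\tilde\nu$ of the form 8.3 with $d_1(\nu,\tilde\nu)<\delta/2$.

For large $n$, let the index set contain $\lfloor nw_a/j_a\rfloor$ orbits of type $G/H_a$ for each $a\ge2$. Let $G$ fix the remaining indices. The weights tend to $(w_a)$ as $n\to\infty$, and $\varepsilon=n^{-2/3}$. By theorem 7.1 the minimizers satisfy $\sup_td_1(\mu_t,\tilde\nu)<\delta/2$ for all large $n$. Since $G$ acts faithfully on $\mathbb T$ by translations, they are collisionless periodic solutions by [13, 10.9]. ∎

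## References

[1] *The figure eight is the unique action minimiser in its symmetry class*, preprint, arXiv:2612.12537.

[2] V. Barutello, S. Terracini, Action minimizing orbits in the $n$-body problem with simple choreography constraint, *Nonlinearity* 17 (2004), 2015–2039.

[3] R. Battye, G. Gibbons, P. Sutcliffe, Central configurations in three dimensions, *Proc. R. Soc. Lond. A* 459 (2003), 911–943.

[4] Y. Brenier, U. Frisch, M. Hénon, G. Loeper, S. Matarrese, R. Mohayaee, A. Sobolevskii, Reconstruction of the early Universe as a convex optimization problem, arXiv:astro-ph/0304214.

[5] Y. Brenier, The least action principle and the related concept of generalized flows for incompressible perfect fluids, *J. Amer. Math. Soc.* 2 (1989), 225–255.

[6] Y. Brenier, I. Moyano, Relaxed solutions for incompressible inviscid flows: a variational and gravitational approximation to the initial value problem, arXiv:2104.14803.

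[7] S. Chandrasekhar, *Ellipsoidal Figures of Equilibrium*, Yale University Press, 1969.

[8] A. Chenciner, Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry, *Proc. ICM Beijing 2002*, vol. III, 279–294.

[9] A. Chenciner, R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, *Ann. of Math.* 152 (2000), 881–901.

[10] A. Chenciner, A. Venturelli, Minima de l'intégrale d'action du problème newtonien de 4 corps de masses égales dans $\mathbb R^3$: orbites "hip-hop", *Celestial Mech. Dynam. Astronom.* 77 (2000), 139–152.

[11] A. Einstein, On a stationary system with spherical symmetry consisting of many gravitating masses, *Ann. of Math.* 40 (1939), 922–936.

[12] M. Fenucci, G. F. Gronchi, Symmetric constellations of satellites moving around a central body of large mass, arXiv:2003.04580.

[13] D. L. Ferrario, S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, *Invent. Math.* 155 (2004), 305–362.

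[14] K. C. Freeman, Structure and evolution of barred spiral galaxies II, *Mon. Not. R. Astron. Soc.* 134 (1966), 1–14.

[15] Z. He, Z. Lin, The Newtonian mean-field limit with independent initial data, arXiv:2612.43694.

[16] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[17] E. H. Lieb, H. Narnhofer, The thermodynamic limit for jellium, *J. Stat. Phys.* 12 (1975), 291–310.

[18] G. Loeper, The reconstruction problem for the Euler–Poisson system in cosmology, *Arch. Ration. Mech. Anal.* 179 (2006), 153–216; see also [4].

[19] C. Marchal, How the method of minimization of action avoids singularities, *Celestial Mech. Dynam. Astronom.* 83 (2002), 325–353.

[20] J. Mateu, M. G. Mora, L. Rondi, L. Scardia, J. Verdera, Explicit minimisers for anisotropic Coulomb energies in 3D, arXiv:2210.06797.

[21] L. Onsager, Electrostatic interaction of molecules, *J. Phys. Chem.* 43 (1939), 189–196.

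[22] S. Terracini, A. Venturelli, Symmetric trajectories for the $2N$-body problem with equal masses, *Arch. Ration. Mech. Anal.* 184 (2007), 465–493.
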